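\documentclass[a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Sums of two nilpotent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded operators on a separable infinite-dimensional complex Hilbert space that are sums of two nilpotent operators. A non-compact operator is such a sum if and only if it is not a compact perturbation of a scalar. A compact operator $K$ is such a sum if and only if $|\tr K_n|=O(n\,s_{n+1}(K)^\alpha)$ for some $\alpha>0$, where $s_n(K)$ are the singular values and $K_n$ is a best approximation of rank at most $n$. In particular, a trace class sum of two nilpotents can have non-zero trace. We also find the sharp decay rate that rules this out: if one summand has order at most $k\geq2$ and $s_n(K)=O(n^{-k})$, then $\tr K=0$, and the exponent $k$ cannot be lowered.
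\end{abstract}

\maketitle

\section{Introduction}

A complex matrix of trace zero is unitarily equivalent to a matrix with zero diagonal (see \cite{Fillmore}). Hence a matrix is a sum of two nilpotent matrices exactly when its trace vanishes. Decompositions of this kind on a separable infinite-dimensional Hilbert space have been studied since the 1960s. Pearcy and Topping \cite{PT} proved that five square-zero summands suffice for every operator. Wang and Wu \cite{WW} proved that four suffice exactly for the commutators, which by the theorem of Brown and Pearcy \cite{BP} are the operators not of the form $\lambda\mathbf1+K$ with $\lambda\neq0$ and $K$ compact. Fong and Sourour \cite{FS} proved in 1984 that the commutators are also exactly the sums of two quasinilpotent operators. Further results can be found in the survey of Wu \cite{Wu}. On the multiplicative side, Drnov\v sek, M\"uller and Novak \cite{DMN} characterized both the products of two quasinilpotent operators and the products of two nilpotent operators.

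Of these four questions (sums or products, of two quasinilpotent or of two nilpotent operators), the one about sums of two nilpotents has, as far as we know, remained unanswered. We answer it in Corollary \ref{cor:main}. The non-compact case follows quickly from the methods of \cite{BP} and \cite{PT}, and the substance of the problem is the compact case.

There the answer differs from both the matrix theorem and the Fong--Sourour theorem. The positive trace class operator $\diag(1/n^2)$ is a sum of two nilpotents, whereas $\diag(1/2^n)$ is not, and neither are certain self-adjoint trace class operators of trace zero. What matters is the size of the partial traces compared with a power of the singular values. The criterion resembles the description of commutator spaces of operator ideals by arithmetic means of eigenvalues, due to Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} and Kalton \cite{Kalton}, although we do not use that description.

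Our decompositions come from invertible polynomials with operator coefficients. These are assembled from $2\times2$ blocks (Lemma \ref{lem:2x2}) and then linearized. We borrow two standard devices of algebraic $K$-theory, namely Whitehead's lemma (see \cite{Milnor}) and Higman's linearization trick \cite{Higman}. We also create a zero corner in an operator by a similarity. This idea goes back to \cite{BP} and was recently used for compact operators by Liu \cite{Liu}. We need a version that controls singular values and partial traces (Lemma \ref{lem:corner}).

\section{Main results}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space and all operators are bounded. An operator $N$ is \emph{nilpotent of order at most $k$} if $N^k=0$. For a compact operator $K$ we fix a Schmidt expansion and its truncations,
$$K=\sum_js_j(K)\langle\cdot,e_j\rangle f_j,\qquad K_n=\sum_{j\leq n}s_j(K)\langle\cdot,e_j\rangle f_j .$$
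Here $s_1(K)\geq s_2(K)\geq\dots$ and the sequences $(e_j)$, $(f_j)$ are orthonormal. Thus $\|K-K_n\|=s_{n+1}(K)$ and $\tr K_n=\sum_{j\leq n}\langle Ke_j,e_j\rangle$. For $0<\alpha\leq1$ we consider the following condition:
\begin{equation}\tag{$T_\alpha$}
\text{there is $C$ such that}\quad|\tr K_n|\leq C\,n\,s_{n+1}(K)^\alpha\quad\text{for all }n\geq1.
\end{equation}
It becomes weaker as $\alpha$ decreases. It does not depend on the chosen expansion, because finite rank operators satisfy
\begin{equation}\label{eq:rank}
|\tr F-\tr F'|\leq(\rank F+\rank F')\,\|F-F'\|.
\end{equation}

We begin with the necessary condition.

\begin{theorem}\label{thm:nec}
Let $K=M+N$ be compact, where $M^l=0$, $N^k=0$ and $k\geq2$. Then $K$ satisfies $(T_\alpha)$ with
$$\alpha=\frac1k\Bigl(1+\frac1{k+l+1}\Bigr).$$
In particular, if $s_n(K)=O(n^{-k})$, then $\tr K=0$.
\end{theorem}

The summands are not assumed to be compact. The last assertion is sharp for every $k$.

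\begin{proposition}\label{prop:sharp}
Let $k\geq2$ be an integer and let $1<\gamma<k$. There are nilpotent operators $M$, $N$ such that $N^k=0$, $s_n(M+N)=O(n^{-\gamma})$ and $\tr(M+N)=1$.
\end{proposition}

The next theorem shows that partial traces are the only obstruction.

\begin{theorem}\label{thm:suf}
There is an absolute constant $c$ with the following property. If a compact operator $K\in B(H)$ satisfies $(T_{1/k})$ for a positive integer $k$, then $K$ is a sum of two nilpotent operators of order at most $108k+c$.
\end{theorem}

For completeness we include the non-compact case.

\begin{proposition}\label{prop:noncompact}
If $T\in B(H)$ and $T-\lambda\mathbf1$ is non-compact for every $\lambda\in\mathbb C$, then $T$ is a sum of two nilpotent operators of order at most $6$.
\end{proposition}

Together these results give the characterization.

\begin{corollary}\label{cor:main}
An operator $T\in B(H)$ is a sum of two nilpotent operators if and only if one of the following holds:
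\begin{enumerate}
\item[(i)] $T-\lambda\mathbf1$ is non-compact for every $\lambda\in\mathbb C$;
\item[(ii)] $T$ is compact and satisfies $(T_\alpha)$ for some $\alpha>0$.
\end{enumerate}
\end{corollary}

In two common situations the criterion takes a simple form.

\begin{corollary}\label{cor:cases}
Let $K\in B(H)$ be compact.
\begin{enumerate}
\item[(i)] If $K$ has infinite rank and $\inf_ns_{2n}(K)/s_n(K)>0$, then $K$ is a sum of two nilpotent operators.
\item[(ii)] If $s_n(K)=O(n^{-\gamma})$ for every $\gamma$, then $K$ is a sum of two nilpotent operators if and only if $\tr K=0$.
\end{enumerate}
\end{corollary}

\section{Proofs}

The letter $C$ denotes constants that may change from line to line. They may depend on the given operators and on fixed parameters, but not on running indices. We write $\Pi_V$ for the orthogonal projection onto $V$. For compact $X$ and real $t\geq0$ we put $\mu_t(X)=s_{\lfloor t\rfloor+1}(X)$, which is the distance from $X$ to the operators of rank at most $t$.

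A \emph{unit} is a polynomial $w=\mathbf1+zw_1+\dots+z^dw_d$ with operator coefficients that has a two-sided polynomial inverse. Its \emph{length} is $\max(\deg w,\deg w^{-1})$.

\begin{lemma}\label{lem:2x2}
For every integer $q\geq1$ there is a unit $W$ on $\mathbb C^2$ of length at most $3q$ such that $W(z)\equiv\diag(e^z,e^{-z})$ modulo $z^{q+1}$.
\end{lemma}

\begin{proof}
Put $f(z)=\sum_{j\leq q}z^j/j!$ and $r(z)=1-f(z)f(-z)$. Then $z^{q+1}$ divides $r$, and
$$W(z)=\begin{pmatrix}f(z)(1+r(z))&r(z)\\-r(z)&f(-z)\end{pmatrix}$$
has degree at most $3q$ and determinant $(1-r)(1+r)+r^2=1$.
\end{proof}

The \emph{level} of a positive integer $p$ is $i(p)=\lfloor\log_2p\rfloor$.

\begin{lemma}\label{lem:tree}
Let $A=\diag(a_1,a_2,\dots)$ be a real diagonal operator on $\ell^2$ and put $y_i=2^{-i}\sum_{p<2^i}a_p$. Let $\eta_0\geq\eta_1\geq\dots>0$ satisfy
$$|a_p|\leq\eta_{i(p)}\quad(p\geq1),\qquad|y_i|\leq\eta_i\quad(i\geq0).$$
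Put $\eta_i=\eta_0$ for $i<0$ and $\Delta=\diag(\eta_{i(p)-4})_{p\geq1}$. Then for every $q\geq1$ there is a unit $w$ on $\ell^2$ of length at most $18q$ such that
$$w\equiv\exp(zA)\pmod{z^{q+1}}\qquad\text{and}\qquad w_j\in\Delta^jB(\ell^2)\quad\text{for all }j\geq1.$$
\end{lemma}

\begin{proof}
For $p$ of level $i$ put $b_p=a_p+y_i-2y_{i+1}$. Then $|b_p|\leq4\eta_i$, and the $b_p$ of level $i$ add up to zero. We list that level as $p_1,\dots,p_{2^i}$ so that all partial sums $b_{p_1}+\dots+b_{p_h}$ have modulus at most $4\eta_i$. To do so, whenever the current sum is non-zero we choose next a term of the opposite sign.

We define a directed graph on the positive integers with a weight $x_e$ on each edge $e$. For $p$ of level $i$ there are \emph{tree edges} $p\to2p$ and $p\to2p+1$ of weight $y_{i+1}$. Inside level $i$ there are \emph{path edges} $p_h\to p_{h+1}$ of weight $b_{p_1}+\dots+b_{p_h}$. At a vertex $p$ of level $i$, the outgoing weights minus the incoming weights give
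$$2y_{i+1}-y_i+b_p=a_p$$
(note that $y_0=0$). Moreover, $|x_e|\leq4\eta_i$ whenever both ends of $e$ have level at least $i$.

We color the tree edges with four colors, according to the parity of the terminal vertex and the parity of its level. We color the path edges with two further colors, according to the parity of $h$. Distinct edges of one color have no common vertex.

For a color $\kappa$, let $w^{(\kappa)}$ act as $W(x_ez)$ on the coordinates $(p,p')$ of each edge $e\colon p\to p'$ of that color, and as the identity on the remaining coordinates. The weights are bounded, so $w^{(\kappa)}$ is a unit of length at most $3q$. Modulo $z^{q+1}$ it equals $\exp(zA^{(\kappa)})$, where $A^{(\kappa)}$ is diagonal, with entries $x_e$ and $-x_e$ at the ends of these edges and $0$ elsewhere. Since $\sum_\kappa A^{(\kappa)}=A$, the unit $w=w^{(1)}\cdots w^{(6)}$ satisfies the required congruence and has length at most $18q$.

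An entry of $w_j$ in row $p$ is a sum over decompositions $j=j_1+\dots+j_6$ and over walks from $p$ which, at step $\kappa$, either stay put or cross an edge of color $\kappa$. Only four colors change the level. Hence every edge whose block is used by such a walk has both ends at level at least $i(p)-4$. The coefficient of $z^h$ in $W(x_ez)$ is $x_e^h$ times a fixed matrix, so the entry has modulus at most $C\eta_{i(p)-4}^j$. Each row and each column of $w_j$ has at most $2^6$ non-zero entries. Therefore the matrix $\Delta^{-1}w_j$ defines a bounded operator.
\end{proof}

On $H^d$, with coordinates $x_0,\dots,x_{d-1}$, we use the operators
$$J(x_0,\dots,x_{d-1})=(0,x_0,\dots,x_{d-2}),\qquad\iota x=(x,0,\dots,0).$$

\begin{lemma}\label{lem:lin}
Let $w$ be a unit on $H$ with $\deg w\leq d$ and $\deg w^{-1}\leq d'$. Define $\sigma\colon H^d\to H$ by $\sigma x=\sum_{j<d}w_{j+1}x_j$. Then $(J-\iota\sigma)^{2d+d'}=0$.
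\end{lemma}

\begin{proof}
The polynomial $G=(\mathbf1-zJ)^{-1}$ has degree $d-1$, and $\mathbf1+z\sigma G\iota=w$. Direct multiplication gives
$$\bigl(\mathbf1-z(J-\iota\sigma)\bigr)^{-1}=G-zG\iota\,w^{-1}\sigma G.$$
The left side is the power series $\sum_jz^j(J-\iota\sigma)^j$, and the right side has degree less than $2d+d'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $I_r$ be the ideal of operators $X$ with $s_n(X)=O(n^{-r})$. By the polar decomposition, every element of $I_{r+r'}$ is a product of an element of $I_r$ and an element of $I_{r'}$. Call a unit $w$ \emph{admissible} if $w_j\in I_{\gamma\lceil j/k\rceil}$ for all $j\geq1$ and $\tr w_1=1$.

Since $\gamma<k$, there is $q\geq1$ such that $j\geq\gamma\lceil j/k\rceil$ for all $j>q$. We apply Lemma \ref{lem:tree} to $A=\diag(1,0,0,\dots)$ and $\eta_i=2^{-i}$. For $1\leq j\leq q$ the coefficient $w_j=A/j!$ has rank one. For $j>q$ it lies in $I_j$, because $\Delta\in I_1$. So an admissible unit exists.

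Suppose that an admissible unit $w$ has degree $d>k$. Write $w_d=XY$ with $X\in I_\gamma$ and $Y\in I_{\gamma\lceil(d-k)/k\rceil}$. Then
$$\begin{pmatrix}\mathbf1&-z^kX\\0&\mathbf1\end{pmatrix}
\begin{pmatrix}w&0\\0&\mathbf1\end{pmatrix}
\begin{pmatrix}\mathbf1&0\\z^{d-k}Y&\mathbf1\end{pmatrix}
=\begin{pmatrix}w-z^dw_d&-z^kX\\z^{d-k}Y&\mathbf1\end{pmatrix}$$
is an admissible unit of smaller degree on the doubled space. After finitely many steps we obtain an admissible unit $w$ of degree at most $k$.

We apply Lemma \ref{lem:lin} with $d=k$ and put $N=J$, $M=\iota\sigma-J$. Then $M$ is nilpotent, $N^k=0$, $M+N=\iota\sigma\in I_\gamma$, and $\tr(\iota\sigma)=\tr w_1=1$.
\end{proof}

We turn to the necessary condition.

\begin{lemma}\label{lem:trace}
Let $M+F=N+E$, where $M^l=0$, $N^k=0$ and $F$ has finite rank. Then
$$|\tr F|\leq l\cdot\rank F\cdot\bigl(k(\|N\|+\|E\|)^{k-1}\|E\|\bigr)^{1/k}.$$
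\end{lemma}

\begin{proof}
The space $V=\sum_{i<l}M^i\ran F$ has dimension at most $l\cdot\rank F$. It contains $\ran F$ and is invariant under $M$. Hence $\tr F=\tr\bigl((M+F)|_V\bigr)$, which is a sum of $\dim V$ eigenvalues of $N+E$. Each such eigenvalue $\lambda$ satisfies
$$|\lambda|^k\leq\|(N+E)^k-N^k\|\leq k(\|N\|+\|E\|)^{k-1}\|E\|.\qedhere$$
\end{proof}

Applied to $-M+K_n=N-(K-K_n)$, this lemma already gives $(T_{1/k})$ in Theorem \ref{thm:nec}. The improvement comes from an approximate rotational symmetry.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Fix $n$ and put $E=K-K_n$, $\delta=\|E\|^{1/k}$ and $r=k+l$. If $\delta=0$, then $\tr K_n=0$ by Lemma \ref{lem:trace}. So assume that $\delta>0$.

Define $\rho\colon H^k\to H$ by $\rho x=\sum_{j<k}N^jx_j$. Then $\rho\iota=\mathbf1$ and $\rho J=N\rho$. The operator $Z=J-\iota K\rho$ satisfies $\rho Z=-M\rho$, so $Z^l$ maps into $\ker\rho$. This subspace is invariant under $J$, and $Z=J$ on it. Hence $Z^r=0$.

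Let $D=\diag(1,\delta,\dots,\delta^{k-1})$ and
$$Y=\delta^{-1}D(Z+\iota K_n\rho)D^{-1}=\delta^{-1}D(J-\iota E\rho)D^{-1}.$$
The second expression gives
$$Yx=Jx-\iota\sum_{j<k}\delta^{-j-1}EN^jx_j .$$
The operator $\delta^{-j-1}EN^j$ has norm at most $\delta^{k-1-j}\|N^j\|$, and $\delta\leq\|K\|^{1/k}$. Put $\omega=e^{2\pi i/k}$ and $U=\diag(1,\omega,\dots,\omega^{k-1})$. Conjugation by $U$ multiplies both $J$ and the term with $j=k-1$ by $\omega$. Therefore
\begin{equation}\label{eq:sym}
\|Y\|\leq C,\qquad\|UYU^*-\omega Y\|\leq C\delta .
\end{equation}

The first expression for $Y$ shows that $Y=Z'+F_0$, where $(Z')^r=0$, $\rank F_0\leq n$ and $\tr F_0=\delta^{-1}\tr K_n$. We replace this splitting by a uniformly bounded one. The space $V=\sum_{i<r}(Z')^i\ran F_0$ is invariant under $Z'$ and $Y$. Put $F=Y\Pi_V$ and $G=Y(\mathbf1-\Pi_V)$. Then $\|G\|\leq C$, $\rank F\leq rn$ and $\tr F=\tr(Y|_V)=\delta^{-1}\tr K_n$. Since
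$$(\mathbf1-\Pi_V)Y=(\mathbf1-\Pi_V)Z'=(\mathbf1-\Pi_V)Z'(\mathbf1-\Pi_V),$$
we also have $G^{r+1}=0$.

Now we apply Lemma \ref{lem:trace} to the identity
$$UGU^*+(UFU^*-\omega F)=\omega G+(UYU^*-\omega Y).$$
By \eqref{eq:sym} we get $|1-\omega|\,\delta^{-1}|\tr K_n|\leq Cn\delta^{1/(r+1)}$. As $\omega\neq1$ and $\delta^k=s_{n+1}(K)$, this is $(T_\alpha)$.

If $s_n(K)=O(n^{-k})$, then $K$ is trace class and $\tr K_n\to\tr K$. On the other hand $|\tr K_n|\leq Cn^{1-k\alpha}\to0$.
\end{proof}

We prove Theorem \ref{thm:suf} first for operators with a large zero summand.

\begin{lemma}\label{lem:stable}
Let $L\in B(H)$ be compact and satisfy $(T_{1/k})$, and let $m=1536$. Then $L\oplus0\in B(H\oplus H)$ is a sum of two nilpotent operators of order at most $108k+12m$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the class of operators of the form $LR$, where $R$ maps some Hilbert space into $H$. By Douglas' lemma \cite{Douglas}, $X\in\mathcal R$ if and only if $\|X^*y\|\leq C\|L^*y\|$ for all $y\in H$. Let $\Lambda_d$ be the set of first coefficients $w_1$ of the units $w$ on $H$ that have length at most $d$ and satisfy $w_j\in\mathcal R$ for all $j\geq1$.

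It suffices to prove that $L\in\Lambda_d$ for $d=36k+4m$. Indeed, we then have a unit with $w_{j+1}=LR_j$ and $R_0=\mathbf1$. In Lemma \ref{lem:lin} we get $\sigma=L\rho$, where $\rho x=\sum_jR_jx_j$. So $\iota L\rho=J+(\iota\sigma-J)$ is a sum of two nilpotents of order at most $3d$. Since $\rho\iota=\mathbf1$, the decomposition $H^d=\iota H\dotplus\ker\rho$ shows that $\iota L\rho$ is similar to $L\oplus0$.

Multiplication of units gives $\Lambda_d+\Lambda_{d'}\subset\Lambda_{d+d'}$, and rescaling $z$ gives $\mathbb C\Lambda_d\subset\Lambda_d$. Every square-zero $X\in\mathcal R$ lies in $\Lambda_1$, by means of the unit $\mathbf1+zX$. If $u,v\colon\ell^2\to H$ are isometries with orthogonal ranges and $X\in B(\ell^2)$, then
\begin{equation}\label{eq:move}
uX,\ vX\in\mathcal R\quad\Longrightarrow\quad uXu^*-vXv^*\in\Lambda_3.
\end{equation}
This holds because $uXu^*-vXv^*=(u+v)X(u-v)^*+uXv^*-vXu^*$ is a sum of three square-zero elements of $\mathcal R$.

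Suppose that $L$ has finite rank, and let $E=\Pi_{\ran L}$. Condition $(T_{1/k})$ gives $\tr(ELE)=\tr L=0$. Every complex matrix of trace zero is a sum of four square-zero matrices \cite{WW}. Applying this on $\ran L$ we obtain $L=ELE+EL(\mathbf1-E)\in\Lambda_5$.

From now on $L=\sum_js_j\langle\cdot,e_j\rangle f_j$ has infinite rank. We write $\mu_t=\mu_t(L)>0$ and $S=|L^*|$, so that $Sf_j=s_jf_j$, $L\in SB(H)$ and $S\in\mathcal R$.

\smallskip
\emph{Step 1: making the singular values decay $m$ times faster.}
Let $(\epsilon_p)$ be the standard basis of $\ell^2$. For $r=1,\dots,m$ define an isometry $v_r\colon\ell^2\to H$ by $v_r\epsilon_p=f_{m(p-1)+r}$. Put
$$E_r=v_rv_r^*,\qquad S_r=v_r^*Sv_r,\qquad X_r=v_r^*Lv_r .$$
The operators $S_r$ are diagonal, $0\leq S_r\leq S_1$, and $v_rS_r=Sv_r$. Hence $X_r\in S_rB(\ell^2)\subset S_1B(\ell^2)$, and both $v_rX_r$ and $v_1X_r$ lie in $\mathcal R$. Also $E_rL\in\mathcal R$, since $E_r$ commutes with $S$. We have
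$$L=\sum_rv_rX_rv_r^*+\sum_rE_rL(\mathbf1-E_r),$$
and the terms of the second sum are square-zero. Define $\Phi(X)=\sum_rv_r^*Xv_r$ and $L'=\Phi(L)=\sum_rX_r$. By \eqref{eq:move},
\begin{equation}\label{eq:fold}
L-v_1L'v_1^*\in\Lambda_{4m-3},\qquad v_1L'\in\mathcal R .
\end{equation}
Since $L'\in S_1B(\ell^2)$, we have $\mu_n(L')\leq C\mu_{mn}$ for all integers $n\geq0$.

\smallskip
\emph{Step 2: units for the real and imaginary parts.}
Write $L'=A+iA'$ with $A$, $A'$ self-adjoint. Let $A=\sum_pa_p\langle\cdot,g_p\rangle g_p$, where $(g_p)$ is an orthonormal sequence and $|a_1|\geq|a_2|\geq\dots$. From $|a_{2n+1}|=\mu_{2n}(A)\leq\mu_n(L')$ we get
\begin{equation}\label{eq:a}
|a_p|\leq C\mu_{mp/4}.
\end{equation}
Here we use $\lfloor(p-1)/2\rfloor\geq p/4$ for $p\geq3$, and enlarge $C$ to cover $p=1,2$.

Let $n=mp/4$. The real part of $\Phi(L_n)$ has rank at most $2mn$, has trace $\operatorname{Re}\tr L_n$, and lies within $m\mu_n$ of $A$. We compare it with $\sum_{j\leq p}a_j\langle\cdot,g_j\rangle g_j$ by means of \eqref{eq:rank}. Using \eqref{eq:a} and $(T_{1/k})$ we obtain
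\begin{equation}\label{eq:suma}
|a_1+\dots+a_p|\leq|\tr L_n|+(p+2mn)(|a_{p+1}|+m\mu_n)\leq Cp\,\mu_{mp/4}^{1/k}.
\end{equation}

By \eqref{eq:a} and \eqref{eq:suma}, Lemma \ref{lem:tree} applies on the closed span of $(g_p)$ with $\eta_i=C\mu_{m2^{i-3}}^{1/k}$ for $i\geq0$ and with $q=k$. We extend the resulting unit $w$ by the identity to all of $\ell^2$. Since $m2^{i(p)-7}\geq mp/256=6p$, we have $\eta_{i(p)-4}^k\leq C\mu_{6p}$. Put
$$D=\sum_p\mu_{6p}\langle\cdot,g_p\rangle g_p .$$
Then $w_j\in DB(\ell^2)$ for all $j\geq1$. For $j>k$ this follows from the last assertion of Lemma \ref{lem:tree}, and for $j\leq k$ it follows from $w_j=A^j/j!$ and \eqref{eq:a}. The unit $w$ has length at most $18k$ and $w_1=A$.

The same argument, with imaginary parts, gives $(g'_p)$, $D'$ and $w'$ for $A'$.

\smallskip
\emph{Step 3: moving the coefficients into $\mathcal R$.}
We apply the Gram--Schmidt process to $g_1,g_1',\epsilon_1,g_2,g_2',\epsilon_2,\dots$, skipping dependent vectors. This yields an orthonormal basis $(h_j)$ of $\ell^2$ with $g_p,g_p'\in\spn(h_1,\dots,h_{3p})$. Define an isometry $u$ by $uh_j=f_{2j}$. Its range is orthogonal to that of $v_1$, because $m$ is even.

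We have $ug_p\in\spn(f_1,\dots,f_{6p})$, and $s_j\geq\mu_{6p}$ for $j\leq6p$. So for every $t>0$ the orthonormal vectors $ug_p$ with $\mu_{6p}^2>t$ lie in the span of the $f_j$ with $s_j^2>t$. By Bessel's inequality,
$$\|(uD)^*y\|^2=\int_0^\infty\sum_{\mu_{6p}^2>t}|\langle y,ug_p\rangle|^2\,dt
\leq\int_0^\infty\sum_{s_j^2>t}|\langle y,f_j\rangle|^2\,dt=\|L^*y\|^2 .$$
Thus $uD\in\mathcal R$, and in the same way $uD'\in\mathcal R$.

The units $\mathbf1+u(w-\mathbf1)u^*$ and $\mathbf1+u(w'-\mathbf1)u^*$ now show that $uAu^*$ and $uA'u^*$ lie in $\Lambda_{18k}$. Hence $uL'u^*\in\Lambda_{36k}$. Moreover $uL'=uA+iuA'\in\mathcal R$, so $v_1L'v_1^*-uL'u^*\in\Lambda_3$ by \eqref{eq:move}. Together with \eqref{eq:fold} this gives $L\in\Lambda_{36k+4m}$.
\end{proof}

It remains to dispense with the zero summand. We say that an operator $X$ is \emph{supported} in a subspace $G$ if $X=\Pi_GX\Pi_G$.

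\begin{lemma}\label{lem:tune}
Let $K$ be compact of infinite rank and let $F\subset H$ be a finite-dimensional subspace. There are a two-dimensional subspace $G\perp F$ and a number $\beta>0$ such that, for every $\tau\in\mathbb C$ with $|\tau|\leq\beta$, some rank one idempotent $R$ supported in $G$ satisfies $\|R\|\leq4$ and $\tr(RK)=\tau$.
\end{lemma}

\begin{proof}
The compression of $K$ to $F^\perp$ is non-zero, so $a=\langle Kx,x\rangle\neq0$ for some unit vector $x\perp F$. Put $\beta=|a|/3$. By compactness there is a unit vector $x'$, orthogonal to $F$, $x$, $Kx$ and $K^*x$, such that $a'=\langle Kx',x'\rangle$ satisfies $|a'|\leq\beta$. The compression of $K$ to $G=\spn(x,x')$ is $\diag(a,a')$. We take
$$R=\begin{pmatrix}\theta&\theta\\1-\theta&1-\theta\end{pmatrix},\qquad\theta=\frac{\tau-a'}{a-a'}.$$
Then $\tr(RK)=\tau$, and $|\theta|\leq1$ gives $\|R\|\leq\sqrt{10}$.
\end{proof}

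\begin{lemma}\label{lem:corner}
Let $K$ be a compact operator of infinite rank satisfying $(T_\alpha)$. There is a topological direct sum $H=H'\dotplus H''$ such that the diagonal entries $K'$, $K''$ of the corresponding matrix of $K$ have the following properties:
\begin{enumerate}
\item[(i)] $K'$ is similar to $L\oplus0\in B(H\oplus H)$ for a compact operator $L$ satisfying $(T_\alpha)$;
\item[(ii)] $K''$ is a sum of two nilpotent operators of order at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon_j=2^{-j}\mu_{16j}(K)/70$. We construct by induction finite-dimensional subspaces $G_j$ and idempotents $P_j$, $Q_j$ supported in $G_j$.

Choose a finite-dimensional subspace $F$ that contains $G_i$, $KG_i$ and $K^*G_i$ for all $i<j$, and is so large that $\|K\Pi_{F^\perp}\|\leq\varepsilon_j$ and $\|\Pi_{F^\perp}K\|\leq\varepsilon_j$. Let $G$ and $\beta$ be given by Lemma \ref{lem:tune}. Next choose a finite-dimensional subspace $\widetilde F\supset F+G$ with $\|K\Pi_{\widetilde F^\perp}\|\leq\beta/4$. Lemma \ref{lem:tune}, applied to $\widetilde F+K\widetilde F+K^*\widetilde F$ and $\tau=0$, gives a plane $\widetilde G$ and a rank one idempotent $P_j$ supported in it, with $\|P_j\|\leq4$ and $\tr(P_jK)=0$. In particular $P_jKP_j=0$.

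The space
$$V_j=\widetilde G+\ran KP_j+\ran K^*P_j^*$$
is orthogonal to $\widetilde F$ and has dimension at most $4$. Hence $|\tr(\Pi_{V_j}K)|\leq\beta$. So there is a rank one idempotent $R_j$ supported in $G$ with $\|R_j\|\leq4$ and $\tr(R_jK)=-\tr(\Pi_{V_j}K)$. We put
$$G_j=G\oplus V_j,\qquad Q_j=R_j+\Pi_{V_j}-P_j .$$
Then $Q_j$ is an idempotent, $\rank Q_j\leq4$, $\|Q_j\|\leq5$, $P_jQ_j=Q_jP_j=0$ and $\tr(Q_jK)=0$.

The spaces $G_j$ are mutually orthogonal. So the strong sums $P=\sum_jP_j$ and $Q=\sum_jQ_j$ are bounded idempotents with $PQ=QP=0$. We take $H'=\ker Q$ and $H''=\ran Q$.

By construction $Q_iKQ_j=0$ for $i\neq j$. Thus $K''$ is an orthogonal direct sum of uniformly bounded matrices of trace zero and size at most $4$. Each has zero diagonal in a suitable orthonormal basis. Taking their upper and lower triangular parts proves (ii).

Put $L=(\mathbf1-Q)K(\mathbf1-Q)$. For $x\in V_j$ we have $(\mathbf1-Q)x=P_jx$ and $(\mathbf1-Q^*)x=P_j^*x$. By the definition of $V_j$,
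$$(\mathbf1-Q)KP_j=P_jKP_j=0,\qquad P_jK(\mathbf1-Q)=P_jKP_j=0.$$
Hence $L(P+Q)=(P+Q)L=0$. Let $L^\circ$ be the restriction of $L$ to $\ker(P+Q)$. Each of $K'=L|_{H'}$ and $L\oplus0$ is similar to the direct sum of $L^\circ$ and the zero operator on a separable infinite-dimensional space, because $P$ has infinite rank. So $K'$ is similar to $L\oplus0$.

Finally we check $(T_\alpha)$ for $L$. We have $K-L=\sum_j\Gamma_j$, where $\Gamma_j=Q_jK+(\mathbf1-Q_j)KQ_j$. These operators satisfy $\rank\Gamma_j\leq8$, $\tr\Gamma_j=0$ and $\|\Gamma_j\|\leq35\varepsilon_j$. Fix $n$ and put $\Gamma=\sum_{j\leq n/8}\Gamma_j$. Then
$$\rank\Gamma\leq n,\qquad\tr\Gamma=0,\qquad\|K-L-\Gamma\|\leq\tfrac12\mu_{2n}(K).$$
It follows that $\mu_{2n}(K)\leq\mu_n(L)+\frac12\mu_{2n}(K)$, that is, $\mu_{2n}(K)\leq2\mu_n(L)$. The operator $K_{2n}-\Gamma$ has rank at most $3n$ and lies within $\frac32\mu_{2n}(K)\leq3\mu_n(L)$ of $L$. By \eqref{eq:rank},
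$$|\tr L_n|\leq|\tr K_{2n}|+16n\,\mu_n(L)\leq Cn\,\mu_n(L)^\alpha .\qedhere$$
\end{proof}

\begin{remark}\label{rem:blocks}
Suppose that each diagonal entry of a finite operator matrix $T$ has the form $T_{ii}=M_i+N_i$ with $M_i^{k_i}=N_i^{k_i}=0$. Then $T$ is the sum of an upper triangular matrix with diagonal $(M_i)$ and a lower triangular matrix with diagonal $(N_i)$. Both are nilpotent of order at most $\sum_ik_i$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
If $K$ has finite rank, then it is unitarily equivalent to $K\oplus0$ and Lemma \ref{lem:stable} applies. Otherwise we combine Lemma \ref{lem:corner}, Lemma \ref{lem:stable} and Remark \ref{rem:blocks}. In both cases we can take $c=12m+4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncompact}]
We first bring $T$ to the standard form of Brown and Pearcy \cite{BP}. The Calkin algebra has trivial center \cite{Calkin}, and the projections span a dense subspace of $B(H)$. So $(\mathbf1-E)TE$ is non-compact for some orthogonal projection $E$. Hence $(\mathbf1-E)T$ is bounded below on a closed infinite-dimensional subspace $V_0\subset\ran E$. Consequently $(x,x')\mapsto x+Tx'$ is bounded below on $V_0\oplus V_0$.

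Let $V\subset V_0$ be a closed subspace of infinite dimension and infinite codimension in $V_0$. Then $H=V\dotplus TV\dotplus V'$ with three closed infinite-dimensional summands. So $T$ is similar to a $3\times3$ matrix over $B(H)$ with first column $(0,\mathbf1,0)^{\mathsf T}$. Let $e_{ij}$ be the matrix units. Conjugation by $\mathbf1+e_{32}$ produces a matrix $(T_{ij})$ with first column $(0,\mathbf1,\mathbf1)^{\mathsf T}$. A further conjugation by $\mathbf1+Xe_{12}+Ye_{13}$, with arbitrary $X,Y\in B(H)$, produces the diagonal
$$(X+Y,\ T_{22}-X,\ T_{33}-Y).$$

By \cite{PT}, every operator on $H$ is a sum of five square-zero operators. Write $T_{22}+T_{33}=Z_1+\dots+Z_5$ in this way. We can choose $X$ and $Y$ so that the diagonal is $(Z_1+Z_2,\ Z_3+Z_4,\ Z_5)$. Remark \ref{rem:blocks} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Conditions (i) and (ii) are sufficient by Proposition \ref{prop:noncompact} and Theorem \ref{thm:suf}. Conversely, let $T=M+N$ with $M$ and $N$ nilpotent, and suppose that $T-\lambda\mathbf1$ is compact. In the Calkin algebra the images of $M$ and $\lambda\mathbf1-N$ coincide. Their spectra are $\{0\}$ and $\{\lambda\}$, so $\lambda=0$. Thus $T$ is compact, and Theorem \ref{thm:nec} gives (ii).
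\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Write $s_n=s_n(K)$. In case (i) there is $\gamma>0$ such that $s_j\leq C(n/j)^\gamma s_{n+1}$ for $j\leq n$. For an integer $k>\gamma$ we get
$$|\tr K_n|\leq s_1^{1-1/k}\sum_{j\leq n}s_j^{1/k}\leq Cs_{n+1}^{1/k}\sum_{j\leq n}(n/j)^{\gamma/k}\leq Cn\,s_{n+1}^{1/k},$$
and Theorem \ref{thm:suf} applies.

In case (ii) the condition $\tr K=0$ is necessary by Theorem \ref{thm:nec}. If it holds, then
$$|\tr K_n|=|\tr(K-K_n)|\leq\sum_{j>n}s_j\leq s_{n+1}^{1/2}\sum_js_j^{1/2},$$
so $K$ satisfies $(T_{1/2})$.
\end{proof}

\section{Final remarks}

Trace zero is not sufficient within the trace class. Put $d_1=1$, $n_i=1+d_1+\dots+d_i$ and $d_{i+1}=(4^in_i)^i$. Let $K$ be diagonal, with the simple eigenvalue $-1$ and with the eigenvalue $2^{-i}/d_i$ of multiplicity $d_i$ for each $i\geq1$. Then $K$ is trace class and $\tr K=0$. However, $|\tr K_{n_i}|=2^{-i}$, while $n_i\,s_{n_i+1}(K)^\alpha\leq4^{-i}$ as soon as $i\alpha\geq1$. So $K$ is not a sum of two nilpotent operators.

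The linear growth of the order in Theorem \ref{thm:suf} cannot be improved. For $k\geq2$ the operator $\diag(n^{-k})$ satisfies $(T_{1/k})$, and by Theorem \ref{thm:nec} both summands in any decomposition of it into two nilpotents have order greater than $k$. We have not optimized the constants $108$ and $c$, and we do not know the least possible orders for a given operator.

\end{document}
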